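\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\Om{\Omega}
\def\ep{\varepsilon}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\par\noindent\textbf{Proof.} }

\title{On the Ball as a Minimizer of Riesz Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

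\begin{document}

\begin{abstract}
We prove that among all Euclidean domains with a given fundamental Dirichlet eigenvalue $\la_1$, the ball has the smallest Riesz mean of order $\rho\ge1$ at every energy $z\ge K_d\,\rho\la_1$, where $K_d$ depends only on the dimension. In this range the lower bound of Harrell and Hermi is thus replaced by the optimal one. The ball also minimizes the partition function at small times, and it maximizes $(\la_1+\dots+\la_k)/\la_1$ for all but finitely many $k$. Nonnegative potentials are allowed, and the condition $\rho\ge1$ cannot be relaxed. At all energies we give explicit bounds with the optimal leading constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Riesz Means, the Fundamental Eigenvalue, and the Ball}

In \cite{HH} Harrell and Hermi used a sum rule and Chiti's inequality to bound Riesz means from below in terms of the fundamental eigenvalue alone. They then passed by integral transforms to the partition function and the spectral zeta function. Here we find the best possible bound of this kind at all sufficiently high energies.

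Let $\Om\subset\rz^d$, $d\ge2$, be open, let $V\ge0$ be locally bounded, and let
\[H=-\Delta+V\quad\text{in }\Om\]
carry Dirichlet conditions. We write $\fq$ for its quadratic form and assume that its spectrum $\la_1\le\la_2\le\dots$ is discrete, with orthonormal eigenfunctions $u_k$. The main example is the Laplacian on a bounded domain, whose boundary may be arbitrary. We are concerned with
\[R_\rho(z)=\sum_k(z-\la_k)_+^\rho,\qquad Z(t)=\sum_ke^{-\la_kt},\qquad \overline\la_k=\frac1k\sum_{i\le k}\la_i .\]
Put $\nu=d/2-1$, let $j$ be the first positive zero of the Bessel function $J_\nu$, and let
\[L^{cl}_{\rho,d}=\frac{\Gamma(1+\rho)}{(4\pi)^{d/2}\,\Gamma(1+\rho+d/2)},\qquad H_d=\frac{2d}{j^2J_{d/2}^2(j)} .\]
The result to be improved is Theorem 3.1 of \cite{HH}.

\begin{theorem}[Harrell-Hermi]\label{old}
For $\rho\ge1$,
\[R_\rho(z)\ge H_d^{-1}\,\frac{\Gamma(1+\rho)\Gamma(1+d/2)}{\Gamma(1+\rho+d/2)}\,\la_1^{-d/2}(z-\la_1)_+^{\rho+d/2}.\]
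\end{theorem}

\par\noindent\textbf{Remark.}
The case $\rho=1$ is due to Hermi \cite{Her}; see also \cite{Lap}, \cite{Saf}, \cite{FLM}. Competing bounds were derived from Yang's inequality in \cite{CY} and \cite{HH2}. For $d=2$, the results of \cite{Her}, \cite{CY} and \cite{HH2} bound $\overline\la_k/\la_1$, for large $k$, by about $1.28\,k$, $1.5\,k$ and $0.875\,k$. For the disk this ratio is about $0.346\,k$, and the corresponding constant is singled out in \cite{HH2} as the ideal one. The bounds of Harrell, Provenzano and Stubbe \cite{HPS} have the Weyl constant, but their remainders depend on the boundary.

Sharp universal comparisons with the ball are known for $\la_2/\la_1$ \cite{AB92} and for the sum of the first $d$ reciprocal gaps \cite{LTZ}; for consecutive ratios in the plane see \cite{HSZZ}. In one dimension $\la_k/\la_1\le k^2$ \cite{AB89}. Among starlike domains the ball maximizes eigenvalue sums under a different, geometric normalization \cite{LS}.

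\medskip
Throughout, $B$ is the ball whose Dirichlet Laplacian has the same fundamental eigenvalue as $H$, so that its radius is $j/\sqrt{\la_1}$. A star marks the spectral quantities of $B$.

\begin{theorem}\label{main}
There is a constant $K_d$, depending only on $d$, such that for every $\Om$ and $V$ as above:

a) (Riesz means) For $\rho\ge1$ and $z\ge K_d\,\rho\la_1$,
\[R_\rho(z)\ge R^*_\rho(z).\]

b) (Partition function) For $0<t\le1/(K_d\la_1)$,
\[Z(t)\ge Z^*(t).\]

c) (Sums) For $k\ge K_d$,
\[\frac{\la_1+\dots+\la_k}{\la_1}\le\frac{\la_1^*+\dots+\la_k^*}{\la_1^*}.\]
\end{theorem}

These are equalities for the ball, so they cannot be improved. The constant $K_d$ comes from a compactness argument and is not explicit. The following companion result has no threshold.

\begin{theorem}\label{explicit}
For $\rho\ge1$, $z\ge0$ and $k\ge1$,
\begin{gather}
R_\rho(z)\ge L^{cl}_{\rho,d}\,|B|\,z^{\rho/2}\big(\sqrt z-\sqrt{\la_1}\big)_+^{\rho+d},\label{ex1}\\
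\Big(\frac{\overline\la_k}{\la_1}\Big)^{1/2}\le1+\sqrt{\frac d{d+2}}\;\frac{2\,\Gamma(1+d/2)^{2/d}}{j}\;k^{1/d}.\label{ex2}
\end{gather}
\end{theorem}

The leading constants are those of Weyl's law for $B$ and are therefore optimal. For $d=2$ and $\rho=1$, \eqref{ex1} is stronger than Theorem \ref{old} as soon as $z\ge5.2\,\la_1$.

We begin with the short proof of Theorem \ref{explicit}. In Section \ref{reduction} we use it to show that counterexamples to Theorem \ref{main} may be taken close to the ball. Section \ref{transplant} carries the eigenfunctions of the ball over to such a counterexample by moving the mass of the ground state along rays. This gives an estimate that needs no uniform control of the boundary. What remains is a quadratic form, whose sign is determined in Section \ref{second}. We end with the failure of a) for $\rho<1$ and with the question of low energies, which we leave open.

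\section{Lower Bounds at All Energies}

The first lemma is known; see \cite{Lap} and, in this generality when $V=0$, \cite{HPS}.

\begin{lemma}\label{waves}
Let $\phi\ne0$ lie in the form domain, with $0\le\phi\le1$, and let $E=\fq[\phi]/\|\phi\|^2$. For $\rho\ge1$,
\[R_\rho(z)\ge L^{cl}_{\rho,d}\|\phi\|^2(z-E)_+^{\rho+d/2},\qquad
\overline\la_k\le E+\frac d{d+2}\Big(\frac k{L^{cl}_{0,d}\|\phi\|^2}\Big)^{2/d}.\]
\end{lemma}
\pf The Rayleigh quotient of $\phi e^{ix\cdot\xi}$ is $E+|\xi|^2$. By Plancherel's theorem and Jensen's inequality,
\begin{align*}
(2\pi)^dR_\rho(z)&\ge\int\sum_k(z-\la_k)_+^\rho\,|(\phi e^{ix\cdot\xi},u_k)|^2\,d\xi\\
&\ge\|\phi\|^2\int(z-E-|\xi|^2)_+^\rho\,d\xi .
\end{align*}
The second bound is the Legendre transform of the case $\rho=1$. \hfill\qed

\begin{lemma}\label{trunc}
For $0<a<1$ there is such a $\phi$ with $\|\phi\|^2\ge a^d|B|$ and $E\le\la_1/(1-a^2)$.
\end{lemma}
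\pf Let $u\ge0$ be a ground state. By the Faber-Krahn inequality $|\{u>0\}|\ge|B|$, so there is $s>0$ with $|\{u>s\}|\le a^d|B|\le|\{u\ge s\}|$. Put $\phi=\min(u/s,1)$ and $f=(u-s)_+$. Testing the equation for $u$ with $f$ and using Faber-Krahn again,
\[\la_1a^{-2}\int f^2\le\int|\nabla f|^2\le\la_1\int f^2+\la_1s\int f .\]
Since $(\int f)^2\le a^d|B|\int f^2$, it follows that $(a^{-2}-1)\int f\le s\,a^d|B|\le s\|\phi\|^2$. Testing with $\phi$ now gives
\[\fq[\phi]\le\frac{\la_1}s\int u\phi=\la_1\|\phi\|^2+\frac{\la_1}s\int f\le\frac{\la_1}{1-a^2}\|\phi\|^2 .\]
\hfill\qed

Combining the lemmas with $1-a^2=\sqrt{\la_1/z}$ proves \eqref{ex1}. Minimizing over $a$ in the bound for $\overline\la_k$ proves \eqref{ex2}. The transforms used in \cite{HH} then yield the following.

\begin{corollary}
For $t>0$, $0<a<1$ and $s>d/2$,
\begin{gather*}
Z(t)\ge\frac{a^d|B|}{(4\pi t)^{d/2}}\,e^{-\la_1t/(1-a^2)},\\
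\sum_k\la_k^{-s}\ge2s(s+1)\,\frac{\Gamma(2s-d)\Gamma(d+2)}{\Gamma(2s+2)}\,L^{cl}_{1,d}\,|B|\,\la_1^{d/2-s}.
\end{gather*}
\end{corollary}
\pf For the first bound, take the Laplace transform in Lemma \ref{waves}. For the second, integrate \eqref{ex1} with $\rho=1$ against $s(s+1)z^{-s-2}$. \hfill\qed

The last bound has the same residue at $s=d/2$ as the zeta function of $B$.

\section{Reduction to Perturbations of the Ball}\label{reduction}

\subsection{Riesz means from weighted sums}
Call a nonincreasing function $g:[0,\infty)\to[0,1]$ \emph{admissible} if $g(1/2)\ge1/2$ and $g(x)\le e^{1-x}$.

\begin{theorem}\label{weighted}
There is $K=K(d)$ such that for admissible $g$, $z\ge K\la_1$ and $g_k=g(\la_k^*/z)$,
\begin{equation}\label{ws}
\sum_kg_k\la_k\le\sum_kg_k\la_k^* .
\end{equation}
\end{theorem}

Theorem \ref{main} follows from this. If $f$ is convex, then $f(\la_k)\ge f(\la_k^*)+f'(\la_k^*)(\la_k-\la_k^*)$. For a), use $g(x)=(1-x/\rho)_+^{\rho-1}$, with $z/\rho$ in place of $z$. For b), use $g(x)=e^{-x}$ and $z=1/t$. The indicator function of $[0,1)$ gives c) for all large $k$ with $\la_k^*<\la_{k+1}^*$. Between two consecutive such indices the left side of c) is convex in $k$ and the right side is affine, so c) holds there too.

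\subsection{Extremal counterexamples}
From here to the end of Section \ref{second} we suppose that \eqref{ws} fails for a sequence of triples $(H,g,z)$ with $z/\la_1\to\infty$. We suppress the index of the sequence and pass to subsequences freely. The words ``eventually'' and $o(1)$ refer to this sequence, and the positive constants $C,c$ are uniform along it.

We first improve the counterexamples, in the manner of the selection principle of \cite{CL}, \cite{BDV}. Truncating $g$, we may assume that only finitely many $g_k$ are nonzero. Keep these numbers fixed. The failure of \eqref{ws} says that the dilation invariant ratio
\begin{equation}\label{ratio}
\la_1^{-1}\sum_kg_k\la_k\quad\text{exceeds}\quad\Lambda:=(\la_1^*)^{-1}\sum_kg_k\la_k^* .
\end{equation}
This persists if $\Om$ is replaced by a large enough smooth, relatively compact subset. It persists again if that subset is replaced by a ball containing it, with a large constant potential on the added part. So we may assume that $\Om$ is a ball and $0\le V\le M$, where the ball and $M$ vary along the sequence. Such potentials form a weak-$*$ compact set, on which the eigenvalues are continuous. We may therefore assume that $V$ maximizes the ratio \eqref{ratio} in this set.

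Finally, dilate so that $\la_1=\la:=j^2$, and translate so that the positive normalized ground state $u$ has its maximum at the origin. Then $B$ is the unit ball. We denote its eigenfunctions by $v_k$, put $v=v_1>0$, and extend $u$ and $v$ by zero. By Weyl's law for $B$,
\begin{equation}\label{moments}
\sum_kg_k(\la_k^*)^i\asymp z^{i+d/2}\quad(i=0,1,2),\qquad\Lambda\asymp z^{1+d/2}.
\end{equation}
We shall also use the heat kernel bound $\sum_ke^{-t\la_k}u_k(x)^2\le(4\pi t)^{-d/2}$.

\begin{lemma}\label{close}
a) $u\to v$ in $L^2(\rz^d)$, $u\le v+o(1)$ uniformly, and $u\le Ce^{-|x|}$.

b) For each $r<1$, eventually $B_r\subset\Om$ and $V=0$ in $B_r$. In particular $u\to v$ in $C^\infty_{loc}(B)$.
\end{lemma}
\pf a) The sum $\sum g_k\la_k$ is a nonnegative combination of the means $\overline\la_k$. Lemma \ref{waves} and the Li-Yau inequality $\overline{\la}{}^*_k\ge\frac d{d+2}\big(k/(L^{cl}_{0,d}|B|)\big)^{2/d}$ \cite{LY} thus give
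\[\sum g_k\la_k^*<E\sum g_k+\big(|B|/\|\phi\|^2\big)^{2/d}\sum g_k\la_k^* .\]
By \eqref{moments},
\begin{equation}\label{vol}
\limsup\|\phi\|^2\le|B|\quad\text{whenever $0\le\phi\le1$ and $E$ stays bounded.}
\end{equation}
Since $u\le C$, this applies to $\phi_s=\min(u/s,1)$ for each fixed $s\in(0,1)$. In particular $u(0)\ge c$. Moreover $u$ is bounded in $H^1(\rz^d)$ and $-\Delta u\le\la u$ in $\rz^d$, whence
\begin{equation}\label{mv}
u(x)\le\frac{1+Cr^2}{|B_r|}\int_{B_r(x)}u\qquad(r\le1/2).
\end{equation}
A weak limit $u_\infty$ is therefore nonzero. It satisfies $-\Delta u_\infty\le\la u_\infty$, and $|\{u_\infty>0\}|\le|B|$ by \eqref{vol}. By the case of equality in the Faber-Krahn inequality, $u_\infty$ is a translate of $av$ for some $a>0$. By \eqref{mv} its maximum is at the origin, so $u_\infty=av$. Now \eqref{vol} shows that $\limsup\int_{\rz^d\setminus B}\phi_s^2$ tends to $0$ with $s$. As $u\le C\phi_s$, we get $u\to v$ in $L^2$, and then $u\le v+o(1)$ by \eqref{mv}.

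Eventually the lowest eigenvalue of $-\Delta+V$ in $\Om\setminus\overline B_2$ is at least $\la+2$. Otherwise Lemma \ref{trunc} would give a function $\tilde\phi$ vanishing in $B_2$, with $\|\tilde\phi\|\ge c$ and bounded Rayleigh quotient, and $\max(\phi_s,\tilde\phi)$ would violate \eqref{vol} for small $s$. In the identity
\begin{equation}\label{gs}
\fq[fu]=\la\|fu\|^2+\int u^2|\nabla f|^2
\end{equation}
take $f=0$ in $B_2$ and $f=e^{|x|}$ outside $B_3$. This gives $\int e^{2|x|}u^2\le C$, and the pointwise decay follows from \eqref{mv}.

b) The inclusion holds because $\Om$ is convex and $|B\setminus\Om|\to0$. By \eqref{ex2}, $\la_k\le2\overline\la_{2k}\le C\la_k^*$, so $g_k\le e^{1-t\la_k}$ with $t=1/(Cz)$. Put $\hbar=z^{-1/2}$ and
\[p=\Big(\Lambda^{-1}\sum e^{1-t\la_k}u_k^2\Big)^{1/2},\]
where the sum runs over all eigenspaces that contain an index with $g_k>0$. The heat kernel bound and the Cauchy-Schwarz inequality give
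\[p\le C\hbar,\qquad\Delta p\ge Vp-\Big(\Lambda^{-1}\sum\la_k^2e^{1-t\la_k}u_k^2\Big)^{1/2}\ge Vp-C/\hbar .\]
Replace $V$ by $(1-s1_S)V$, with $S$ measurable, and differentiate \eqref{ratio} at $s=0+$. By maximality, for a suitable choice of eigenbasis,
\[\Lambda\int_SVu^2\le\int_SV\sum g_ku_k^2\le\Lambda\int_SVp^2 .\]
Thus $u\le p$ on $\supp V$, and so $\Delta(u-p)\le C/\hbar$ in $\Om$. It follows that if $y\in\supp V$ and $B_{3\hbar}(y)\subset\Om$, the mean of $u$ over $B_{3\hbar}(y)$ is at most $C\hbar$.

We finish as in the Lipschitz estimate of Alt and Caffarelli \cite{AC}. Suppose that $y_0\in B_r\cap\supp V$. For $|x-y_0|<(1-r)/4$ let $y$ be a point of $\supp V$ nearest to $x$, and let $\varrho=|x-y|$. If $\varrho\le2\hbar$, then $u(x)\le C\hbar$ by \eqref{mv}. Otherwise $u$ is a positive solution of $-\Delta u=\la u$ in $B_\varrho(x)$. Harnack's inequality and a harmonic barrier give
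\[u\ge c\,u(x)\operatorname{dist}(\cdot,\partial B_\varrho(x))/\varrho\quad\text{in }B_\varrho(x).\]
Averaging near $y$, we get $u(x)\le C\varrho$. In both cases $u(x)\le C(\hbar+|x-y_0|)$, which is incompatible with $u\to v$ in $L^2$. \hfill\qed

\section{Transplantation Along Rays}\label{transplant}

From now on Lebesgue measure is divided by the area of $\sph=\sph^{d-1}$, and eigenfunctions are normalized accordingly. Thus $dx=r^{d-1}dr\,d\theta$ with $\int_\sph d\theta=1$. Points of $\Om$ are written $r\theta$, and points of $B$ are written $R\omega$, with $R=e^{-\tau}$.

\subsection{Trial functions}
The use of transplanted eigenfunctions of the ball together with rotational averaging goes back to P\'olya and Schiffer; see \cite{LS}. Our map is a radial version of one step of Knothe's construction \cite{Kn}. Put
\[m(r,\theta)=\int_r^\infty u(t\theta)^2t^{d-1}dt,\quad m_0(R)=\int_R^1v^2t^{d-1}dt,\quad\sigma(\theta)=m(0,\theta).\]
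Then $\int\sigma\,d\theta=1$, and $\sigma\to1$ uniformly by Lemma \ref{close}.

A \emph{correction} is a finite sum $\Xi$ of vector fields $a(r)Y\theta+b(r)\nabla_\sph Y$ on $\rz^d$. Here $Y$ is a spherical harmonic of degree at least $2$, and $a,b$ are smooth and vanish near $0$. We require that for some $r_1<1$,
\[\Xi(r\theta)=r\xi(\theta)\quad(r\ge r_1),\qquad\text{with $\xi$ tangent to }\sph .\]
Fix a correction, and numbers $\ep\ge0$ that tend to $0$ unless $\Xi=0$. Let $\Phi$ and $\vartheta$ be the flows of $\Xi$ and $\xi$ at time $\ep$. Write $\theta=\vartheta(\omega)$ and $d\omega=\cJ(\theta)\,d\theta$. For $1/4\le R<1$ define $r=r(R,\omega)$ by
\begin{equation}\label{knothe}
m(r,\theta)=\cJ(\theta)\,m_0(R).
\end{equation}
Then $r-R\to0$ locally uniformly, together with its $R$-derivatives. Choose a smooth $\chi$ with $\chi=0$ for $R\le1/3$ and $\chi=1$ for $R\ge1/2$. Eventually
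\[F(R\omega)=\Phi\big([R+\chi(R)(r-R)]\,\omega\big)\]
is a $C^1$ diffeomorphism of $B$ onto $\Om$. The functions $\phi_k$ defined by
\[\phi_k\circ F=(\det DF)^{-1/2}v_k\]
are orthonormal.

Fix $\delta>0$ with $e^{-\delta}>\max(r_1,1/2)$. For $\tau\le\delta$ the map $F$ carries $v^2dx$ to $u^2dx$, so that $\phi_k=u\cdot(v_k/v)\circ F^{-1}$ there. For each fixed member of the sequence, Hopf's lemma shows that $u$ and $\tau$ are comparable to the distance from $\partial\Om$ and that $F^{-1}$ is Lipschitz. Hence $\phi_k\in H^1_0(\Om)$. Since the $g_k$ are nonincreasing, the variational principle, \eqref{ratio} and \eqref{gs} give
\begin{equation}\label{D}
0<\cD:=\frac1\Lambda\sum_kg_k\Big(\int_\Om u^2\Big|\nabla\frac{\phi_k}u\Big|^2-\int_Bv^2\Big|\nabla\frac{v_k}v\Big|^2\Big).
\end{equation}
We split both integrals at $\tau=\delta$ and write $\cD=\cD_{out}+\cD_{in}$, where $\cD_{out}$ comes from $\tau<\delta$.

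\subsection{Spectral densities of the ball}
Write $v_k=R^{-\nu}\psi_k(\tau)Y_k(\omega)$, with $Y_k$ normalized and $-\Delta_\sph Y_k=\mu_kY_k$. In this section a prime denotes $d/d\tau$. Then
\[\psi_k''=-q_k\psi_k,\quad q_k=\la_k^*R^2-\mu_k-\nu^2,\quad\psi_k(0)=0,\quad\psi_k'(0)^2=2\la_k^*,\]
the last relation being Rellich's identity. With $\psi=\psi_1$ and $\beta=\psi'/\psi$, define
\begin{gather*}
\alpha=\frac1\Lambda\sum g_k(\psi_k'-\beta\psi_k)^2,\qquad\gamma=\frac1\Lambda\sum g_k\mu_k\psi_k^2,\\
W=\psi^2-\frac1\Lambda\sum g_k\psi_k^2,\qquad P=\psi'^2-\frac1\Lambda\sum g_k\psi_k'^2,\\
A=P-\tfrac14W''-\tfrac12W'+\beta W,\qquad\varpi=\min(z\tau^2,1).
\end{gather*}

\begin{lemma}\label{dens}
We have $A(0)=A(\infty)=0$ and
\begin{equation}\label{ids}
\begin{gathered}
\alpha+P=\beta W'-\beta^2W=(\beta W)'-(\nu^2-\la R^2)W,\\
A'=\alpha+\gamma-\la R^2W .
\end{gathered}
\end{equation}
For large $z$, and for $\tau$ below a constant depending only on $d$,
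\[\alpha+\gamma\le C\varpi,\qquad|W'|+|A|\le C\tau\varpi,\qquad c\,\tau^2\varpi\le W\le C\tau^2\varpi .\]
\end{lemma}
\pf The first line of \eqref{ids} follows by expanding $\alpha$ and using $\beta'=\nu^2-\la R^2-\beta^2$. With $S=R^2(\la\psi^2-\Lambda^{-1}\sum g_k\la_k^*\psi_k^2)$, the differential equations give
\[(P-\tfrac14W'')'=-S,\qquad\tfrac12W''=P-\gamma+\nu^2W-S,\]
and the formula for $A'$ follows. The definition of $\Lambda$ gives $A(0)=P(0)/2=0$. Each term of $A$ vanishes at infinity.

Let $y_k=\psi_k/\psi_k'(0)$. We have $q_k(0)>0$, since the zeros of a Bessel function exceed its order. Hence $|q_k|\le\la_k^*$. As $q_k$ decreases, so does $y_k'^2+q_ky_k^2$. Where $q_k<0$, the function $|y_k'|$ decreases, because $y_k$ is the decaying solution. Thus $|y_k'|\le1$ and $|y_k|\le\tau$ everywhere, and
\[|y_k'-1|+|y_k/\tau-1|\le C\min(\la_k^*\tau^2,1).\]
The numbers $\pi_k=g_k\la_k^*/(\la\Lambda)$ have sum $1$, and $\sum\pi_k\la_k^*\le Cz$. Since
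\[W=2\la\sum\pi_k(y_1^2-y_k^2),\qquad\alpha=2\la\sum\pi_k(y_k'-\beta y_k)^2,\]
and $\beta=1/\tau+O(\tau)$, the upper bounds on $W$, $|W'|$ and $\alpha$ follow. From $\mu_k\le\la_k^*$ we get $\gamma\le Cz\tau^2$, and also $\gamma\le C$ by the heat kernel bound. The bound on $A$ follows by integration.

For the lower bound, consider the indices with $z/4\le\la_k^*\le z/2$ and $\mu_k+\nu^2\le z/16$. At least $cz^{(d-1)/2}$ spherical harmonics satisfy the second condition. By Sturm comparison, each contributes at least $c\sqrt z$ such indices. So these indices have total weight $\sum\pi_k\ge c$. For them $q_k\ge z/8$ when $\tau\le1/10$. Integrating the equation gives $0\le y_k\le\tau(1-cz\tau^2)$ for $z\tau^2\le1$. Together with $|y_k'|\le1$ and $|y_k|\le q_k^{-1/2}$, this yields $|y_k|\le\tau(1-c\varpi)$ for $\tau\le1/10$. As $y_1^2\ge\tau^2-C\tau^4$, we obtain $W\ge c\tau^2\varpi-C\tau^4$. The last term is absorbed when $\tau$ is small and $z$ is large. \hfill\qed

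\subsection{The boundary layer}
Write $r=e^{-s}$, and regard $\tau$ as a function of $(s,\theta)$. With $\nabla=(\partial_s,\nabla_\sph)$, put
\[\bn=\nabla\tau,\quad n_0=\partial_s\tau>0,\quad\bh=\bn-(1,0),\quad N=|\bn|^2-1,\quad\ell=2(s-\tau).\]
Primes are $\tau$-derivatives along a ray, and $\langle\cdot\rangle=\int\cdot\,d\omega$. Then
\begin{equation}\label{kin}
\nabla\ell=-2\bh,\qquad\ell'=2(1/n_0-1),\qquad\nabla\log n_0=\bh' .
\end{equation}
The last identity expresses $\nabla\partial_s\tau=\partial_s\nabla\tau$. It makes the energy of $u$ exactly quadratic in $\bh$ and $\bh'$, which is why $\bh$ need not be small. For fixed $\tau>0$, the quantities $\ell$ and $n_0-1$ tend to $0$ uniformly in $\omega$. Define
\begin{gather*}
\cV(\tau)=|F(B_R)|-|B_R|,\qquad
\mathcal R_\delta=\delta\,\big\langle|\bh|^2+\delta^2|\bh'|^2+\ell^2+\ep^2\big\rangle\big|_{\tau=\delta},\\
\cL f=Af+\big(\tfrac14W'-(\beta-\tfrac12)W\big)f'-\tfrac14Wf'' .
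\end{gather*}
At $\tau=\delta$ the three coefficients of $\cL$ are $O(\delta)$, $O(\delta)$ and $O(\delta^2)$.

\begin{lemma}\label{layer}
There are $\delta_0,c,C$, depending only on $d$ and $\Xi$, such that for each $\delta\le\delta_0$, eventually
\[\cD_{out}\le\cL(-2R^{-d}\cV)(\delta)-c\Big\langle\int_0^\delta\tau^2\varpi|\bh'|^2d\tau\Big\rangle+C\mathcal R_\delta .\]
\end{lemma}
\pf \emph{Step 1: use of the equation.} The weights $g_k$ are constant on eigenspaces of $B$. Summing over spherical harmonics of each degree therefore gives
\begin{equation}\label{Dout}
\cD_{out}=\Big\langle\int_0^\delta\big[e^\ell(\alpha|\bn|^2+\gamma\kappa)-\alpha-\gamma\big]d\tau\Big\rangle,\qquad\kappa=\frac{|D\vartheta^{-1}|^2}{d-1}.
\end{equation}
Matrix norms are Hilbert-Schmidt norms. Both $\kappa-1$ and $\nabla\log\cJ$ are $O(\ep)$. The first-order term of $\kappa$ is a divergence, so $\langle\kappa-1\rangle=O(\ep^2)$.

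Let $U=r^\nu u$. By \eqref{knothe} and \eqref{kin},
\begin{equation}\label{U}
U^2=\cJ\psi^2e^\ell n_0,\qquad\bp:=\nabla\log U=\beta\bn-\bh+\bk,
\end{equation}
where $\bk=\frac12(\bh'+\nabla\log\cJ)$. Since $V\ge0$,
\[(\partial_s^2+\Delta_\sph)U\ge(\nu^2-\la r^2)U .\]
Multiply by $W\psi^{-2}e^{-\ell}U\ge0$ and integrate over $\{\tau<\delta\}$. No boundary terms arise at $\tau=0$, here or below: for each member of the sequence $\bn$ and $\tau\bp$ are bounded, while $W=O(\tau^4)$ and $W'=O(\tau^3)$. We obtain
\begin{equation}\label{mult}
\Big\langle\int_0^\delta\mathcal M\,d\tau\Big\rangle\le\langle W\bp\cdot\bn\rangle\big|_{\tau=\delta},
\end{equation}
where
\[\mathcal M=W|\bp|^2+\bp\cdot\big((W'-2\beta W)\bn+2W\bh\big)+W(\nu^2-\la R^2e^{-\ell}).\]
Now $2\,\bn\cdot\bh=N+|\bh|^2$ and $4\,\bn\cdot\bk=N'+2\,\bh\cdot\nabla\log\cJ$. With \eqref{ids} this gives
\[\mathcal M=(\beta W+\tfrac14W'N)'+W|\bk|^2+(\alpha+A)N-\la R^2W(e^{-\ell}-1)+T_1,\]
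where
\[T_1=\tfrac12W'\,\bh\cdot\nabla\log\cJ-(W+\tfrac12W'-\beta W)|\bh|^2 .\]
Combining \eqref{Dout} and \eqref{mult}, we find
\begin{equation}\label{key}
\begin{split}
\cD_{out}\le{}&\big\langle W(\bp\cdot\bn-\beta)-\tfrac14W'N\big\rangle\big|_{\tau=\delta}\\
&+\Big\langle\int_0^\delta\big[T_2-T_1-W|\bk|^2+\gamma(\kappa-1)\big]d\tau\Big\rangle,
\end{split}
\end{equation}
with
\[T_2=(e^\ell-1)(\alpha|\bn|^2+\gamma\kappa)+\la R^2W(e^{-\ell}-1)-AN .\]

\emph{Step 2: estimates on one ray.} Put
\[\cN^2=\int_0^\delta\tau^2\varpi|\bh'|^2d\tau+\delta|\bh(\delta)|^2 .\]
Since $\varpi$ is nondecreasing, the Hardy and Cauchy-Schwarz inequalities give
\begin{equation}\label{hardy}
\int_0^\delta\varpi|\bh|^2d\tau+\sup_{\tau\le\delta}\tau\varpi|\bh|^2\le C\cN^2 .
\end{equation}
In particular $\int|T_1|\,d\tau\le C\delta(\cN^2+\ep^2)$. Let $\tau_1$ be the largest $\tau\le\delta$ at which $|\bh|\ge1/2$, or $0$ if there is none. By \eqref{hardy}, $\tau_1\varpi(\tau_1)\le C\cN^2$. Eventually $|\ell(\delta)|\le\delta$ on every ray.

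On $(\tau_1,\delta)$ we have $|\ell'|\le4|\bh|$, $|\ell|\le3\delta$ and $|N+\ell'|\le C|\bh|^2$. By the formula for $A'$, the linear part of $T_2$ is a derivative:
\[|T_2-(A\ell)'|\le C\varpi\big(\ell^2+|\ell||\bh|+\ep|\ell|+\tau|\bh|^2\big).\]
Moreover $\int_{\tau_1}^\delta\varpi\ell^2d\tau\le C\delta\ell(\delta)^2+C\delta^2\cN^2$ and $|A\ell|(\tau_1)\le C\delta\cN^2$.

On $(0,\tau_1)$ crude bounds suffice. There $\ell\le2s(\delta)\le3\delta$. Also $c\tau^3\le m\le Ce^{-r}$ by Lemma \ref{close}, so that $R^2e^{-\ell}=r^2\le C\log^2\tau$. Hence $T_2\le C\delta\varpi(1+|\bh|^2)$, and the integral of this over $(0,\tau_1)$ is at most $C\delta\cN^2$. Altogether,
\[\int_0^\delta(T_2-T_1)\,d\tau\le(A\ell)(\delta)+C\delta\cN^2+C\delta^{1/2}|\ell(\delta)|\,\cN+C\delta\big(\ell(\delta)^2+\ep^2\big).\]
On the other hand $W|\bk|^2\ge c\tau^2\varpi|\bh'|^2-C\ep^2$. For small $\delta$ this term absorbs those containing $\cN$, at a cost of $C\mathcal R_\delta$ after averaging.

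\emph{Step 3: the terms at $\tau=\delta$.} There
\[\bp\cdot\bn-\beta=(\beta-\tfrac12)N+\tfrac14N'+O(|\bh|^2+\ep^2).\]
Since $n_0$ is close to $1$, we have $N=-\ell'+O(|\bh|^2)$ and $N'=-\ell''+O(|\bh||\bh'|)$. So the boundary terms add up to $\cL\langle\ell\rangle+O(\mathcal R_\delta)$. Finally,
\[\cV=\frac{R^d}d\big\langle(e^{-d\ell/2}-1)/\cJ\big\rangle .\]
Expanding this formula and its first two derivatives shows that $\cL\langle\ell\rangle=\cL(-2R^{-d}\cV)+O(\mathcal R_\delta)$. \hfill\qed

\subsection{The interior}
Fix $\delta$, put $R=e^{-\delta}$, and let
\[\mathcal I=\cD_{in}+\cL(-2e^{d\tau}\cV)(\delta).\]
Since $m=\sigma-\int_0^ru^2t^{d-1}dt$, this quantity is determined by the data
\[\bd=(u-v,\ \tilde\sigma-1,\ \ep\Xi),\qquad\tilde\sigma(\omega)=\sigma(\theta)/\cJ(\theta).\]
The first entry is a solution of $-\Delta w=\la w$ in $B_{\sqrt R}$, measured in $L^2(B_{\sqrt R})$. The second has mean zero and is measured in $H^1(\sph)$. The third lies in a fixed finite-dimensional, $O(d)$-invariant space of corrections. The same formulas define $\mathcal I$ for all uniformly small data of this kind, whether or not they come from a ground state.

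\begin{lemma}\label{inner}
Along a subsequence, $\mathcal I=\mathcal Q_\delta(\bd)+o(\|\bd\|^2)$. Here $\mathcal Q_\delta$ is a bounded quadratic form, namely the second-order Taylor term at $\bd=0$ of
\[\mathcal I_\infty=c_d\int_{B_R}\big(|(DF)^{-1}|^2-d\big)+\cL_\infty(-2e^{d\tau}\cV)(\delta),\]
where $c_d>0$ and the coefficients of $\cL_\infty$ are limits of those of $\cL$. The first-order term of $\mathcal I_\infty$ vanishes.
\end{lemma}
\pf Let $f_k=v_k/v$ and $G=(DF^tDF)^{-1}$, and put
\begin{gather*}
\Gamma=\frac{v^2}\Lambda\sum g_k\nabla f_k\otimes\nabla f_k,\qquad\varrho=\frac1\Lambda\sum g_kf_k^2,\\
h=\log\frac v{(u\circ F)\sqrt{\det DF}},
\end{gather*}
with Euclidean gradients. A change of variables gives
\[\cD_{in}=\int_{B_R}\big[\operatorname{tr}\Gamma(G-I)+v^2\nabla\varrho\cdot G\nabla h+v^2\varrho\,\nabla h\cdot G\nabla h\big].\]
The local Weyl law \cite[Section 17.5]{Hor} states that, locally uniformly in $B$, $\sum_{\la_k^*<z}v_k^2=O(z^{d/2})$ and $z^{-1-d/2}\sum_{\la_k^*<z}\nabla v_k\otimes\nabla v_k$ tends to a positive constant times $I$. Integrating against $-dg$, we get $\Gamma\to c_dI$, $\varrho\to0$ and $\nabla\varrho\to0$, uniformly in $B_R$.

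The map $\Phi^{-1}\circ F$ preserves rays, so its differential is triangular in polar coordinates. Consequently $\det DF$ contains no derivative of $\tilde\sigma$, and the integrand is a polynomial of degree two in $\nabla_\sph\tilde\sigma$. Its coefficients are linear in $(\Gamma,\varrho,\nabla\varrho)$ and depend smoothly on $\tilde\sigma(\omega)$, $u$ and $\ep\Xi$. The term containing $\cV$ involves no derivative of $\tilde\sigma$. Since $\tilde\sigma\to1$ uniformly, $u\to v$ smoothly and $\ep\Xi\to0$, Taylor's formula to second order has remainder $o(\|\bd\|^2)$, and its coefficients converge to those of $\mathcal I_\infty$.

It remains to show that the first-order term of $\mathcal I$ vanishes exactly, for each $g$ and $z$. The construction commutes with $O(d)$. So it suffices to consider the $O(d)$-average of the data, which has the form $((a-1)v,0,0)$. For these data \eqref{knothe} reads
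\[a^2\int_0^rv^2t^{d-1}dt=\int_0^Rv^2t^{d-1}dt,\]
and defines a smooth map down to the origin. Using this map in place of $F$ changes $\phi_k$ only in a compact part of the inner region, and preserves its norm there. Since $v_k$ is an eigenfunction, $\cD_{in}$ changes by $O((a-1)^2)$. For the new map, the computation leading to \eqref{key} applies on $(\delta,\infty)$, with equality because $-\Delta u=\la u$. Keeping the linear terms, as in Steps 2 and 3, gives
\[\cD_{in}=\cL\ell\big|_\delta^\infty+O((a-1)^2).\]
At infinity $\ell$ and the coefficients of $\cL$ are bounded, while $A$, $\ell'$ and $\ell''$ vanish. Hence $\mathcal I=O((a-1)^2)$. \hfill\qed

\section{The Second Variation}\label{second}

The form $\mathcal Q_\delta$ will turn out to be an elastic energy minus a gain in volume. We first compare these two quantities.

\subsection{An inequality for Bessel functions}
For a vector field $X$ on $B$, let $e(X)=\frac12(DX+DX^t)$ and
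\[\mathcal E(X)=\int_B\big(2|e(X)|^2+(\dv X)^2\big).\]
For $n\ge1$ put
\[t_n=\frac{jJ_{\nu+n+1}(j)}{J_{\nu+n}(j)},\qquad G_n=n+d-1-t_n .\]
The $G_n$ are the classical coefficients of the second variation of the Faber-Krahn functional.

\begin{lemma}\label{elastic}
Let $Y$ be a normalized spherical harmonic of degree $n\ge2$. There is $b_n$ such that $X_Y=R^{n/2}(Y\omega+b_n\nabla_\sph Y)$ satisfies $\mathcal E(X_Y)<2G_n$.
\end{lemma}
\pf We first check that
\begin{equation}\label{jb}
\la=j^2>\frac{d(d+2)(d+13)}{4d+13}.
\end{equation}
The sum of the inverse sixth powers of the positive zeros of $J_\nu$ is $1/(d^3(d+2)(d+4))$ \cite[Section 15.51]{Wat}. So $\la^3>d^3(d+2)(d+4)$. This implies \eqref{jb} for $2\le d\le21$, because
\begin{multline*}
(d+4)(4d+13)^3-(d+2)^2(d+13)^3\\
=d\,\big[d^3(21-d)+213d^2+143d-507\big]>0 .
\end{multline*}
For $d\ge22$, that is $\nu\ge10$, we use $j>\nu+1.85\,\nu^{1/3}$ \cite{QW}. It gives $\la>\nu^2+8\nu+7=d(d+12)/4$, which again implies \eqref{jb}.

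The Bessel recurrence gives $t_1=d$ and $t_{n+1}=d+2n-\la/t_n$. By \eqref{jb},
\[t_2<\frac{3d(d+2)}{4d+13}<\frac{3d-1}4,\qquad t_3<\frac{2d-1}3 .\]
Also $t_n=\sum_x2\la/(x^2-\la)$, where $x$ runs over the positive zeros of $J_{\nu+n}$. These zeros increase with $n$, so $t_n$ is positive and decreasing.

Put $p=n-2$, $D=d+p$, $\mu=nD$ and $b_n=s/\mu$. We have $\int|\nabla_\sph Y|^2=\mu$ and $\int|\nabla_\sph^2Y|^2=\mu(\mu-d+2)$. Adding the radial, mixed and tangential parts of $2|e|^2$ and the divergence term, we find
\begin{align*}
D\,\mathcal E(X_Y)&=\frac{n^2}2+\mu\Big(1+\frac{ps}{2\mu}\Big)^2+2\Big[d-1-2s+\Big(1-\frac{d-2}\mu\Big)s^2\Big]\\
&\qquad+\Big(\frac n2+d-1-s\Big)^2\\
&=D(D+4)+\frac34p^2-2(d+2)s+\Big(3+\frac{p^2-8(d-2)}{4\mu}\Big)s^2 .
\end{align*}
For $n=2$ take $s=d/2$. Then $\mathcal E(X_Y)=(d+5)/2<2G_2$. For $n\ge3$ take $s=d/3$. The coefficient of $s^2$ is at most $3+p/(4d)$, so
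\[\mathcal E(X_Y)\le2(n+d-1)-\frac23(2d-1)-\frac pD\Big(\frac p4+\frac{23d}{36}-\frac43\Big).\]
The last bracket is positive, and $t_n\le t_3<(2d-1)/3$. \hfill\qed

\subsection{The limiting perturbation}
Take first $\Xi=0$ and $\delta=\delta_0$, and let $\ep$ be the norm of the corresponding data:
\[\ep=\|u-v\|_{L^2(B_{\exp(-\delta_0/2)})}+\|\sigma-1\|_{H^1(\sph)} .\]

\begin{lemma}\label{limit}
We have $0<\ep\to0$. Along a subsequence, $(u-v)/\ep\to w$ in $C^\infty_{loc}(B)$ and $(\sigma-1)/\ep\to2\int_0^1vw\,t^{d-1}dt$ in $H^1(\sph)$. Here
\[w=\sum_Ya_Yw_n(r)Y,\qquad w_n(r)=|v_r(1)|\,\frac{r^{-\nu}J_{\nu+n}(jr)}{J_{\nu+n}(j)},\]
where $Y$ runs over an orthonormal basis of spherical harmonics of degrees $n\ge2$, and $0<\sum_Yn\,a_Y^2<\infty$.
\end{lemma}
\pf We have $\mathcal R_{\delta_0}\le C\ep^2$, and $|\mathcal I|\le C\ep^2$ by Lemma \ref{inner}. So \eqref{D} and Lemma \ref{layer} give $\ep>0$ and $\langle\cN^2\rangle\le C\ep^2$.

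On any fixed interval $[\tau_*,\delta_0]$ with $\tau_*>0$, eventually $\varpi=1$ and $\ell$, $n_0-1$ are uniformly small. There $|\ell|\le|\ell(\delta_0)|+C\cN$, and \eqref{U} and \eqref{knothe} give
\begin{gather*}
|U-\psi(s)|+|\nabla(U-\psi(s))|\le C\big(|\bh|+\tau|\bh'|+|\ell|\big),\\
|m(r,\theta)-m_0(r)|+|\nabla_\sph m|\le C\tau^2\big(|\bh|+|\ell|\big),
\end{gather*}
with $C$ independent of $\tau_*$. Note that $U-\psi(s)=r^\nu(u-v)$. By \eqref{hardy} and interior estimates, for every $r$ close to $1$,
\begin{gather*}
\limsup\ep^{-1}\|u-v\|_{H^1(B_r)}\le C,\\
\limsup\ep^{-1}\|m(r,\cdot)-m_0(r)\|_{H^1(\sph)}\le C(1-r)^{3/2}.
\end{gather*}
The first bound yields a limit $w\in H^1(B)$ with $-\Delta w=\la w$. The second, together with
\[\sigma-1=\int_0^r(u^2-v^2)t^{d-1}dt+m(r,\cdot)-m_0(r),\]
yields the strong convergence of $(\sigma-1)/\ep$. By the definition of $\ep$ it follows that $w\ne0$. Since $u\to v$, this forces $\ep\to0$.

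The radial part of $w$ is a multiple of $v$, and it vanishes because $\sigma-1$ has mean zero. The part of degree one vanishes because $\nabla u(0)=0$. Finally, $\sum na_Y^2<\infty$ by the trace theorem. \hfill\qed

\subsection{Proof of Theorem \ref{weighted}}
Keep this $\ep$, and now let $\Xi$ be any correction. For each small $\delta$, the normalized data $\bd/\ep$ converge in norm to
\[\hat\bd=\Big(w,\ 2\int_0^1vw\,t^{d-1}dt+\dv_\sph\xi,\ \Xi\Big).\]
By \eqref{D} and Lemmas \ref{layer} and \ref{inner},
\begin{equation}\label{contra}
0\le\mathcal Q_\delta(\hat\bd)+C\lim\ep^{-2}\mathcal R_\delta,
\end{equation}
with $C$ independent of $\delta$. We compute the limit of the right side as $\delta\to0$.

By \eqref{knothe}, to first order $r=R+\ep\eta$ and $F=\mathrm{id}+\ep X$, where
\[\eta=\frac1{v^2R^{d-1}}\Big(2\int_R^1vw\,t^{d-1}dt+m_0\dv_\sph\xi\Big),\qquad X=\Xi+\chi\eta\,\omega .\]
The $Y$-component of $\eta$ is smooth up to $R=1$, where it equals $a_YY$. By rotation invariance, all the quadratic expressions below are sums over $Y$, so we may compute one component at a time.

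Since $\mathcal I_\infty$ has no first-order term, $\mathcal Q_\delta(\hat\bd)$ is its second-order coefficient along any curve of data with tangent $\hat\bd$. We choose the curve given by the corrections $\ep\Xi$ and
\[u_\ep=(1-\ep^2\|w\|^2_{L^2(B)})^{1/2}v+\ep w,\qquad\sigma_\ep=\int_0^1u_\ep^2t^{d-1}dt .\]
Along it $m=\int_r^1u_\ep^2t^{d-1}dt$. Expanding \eqref{knothe} at fixed $\theta$, and using $\int\cJ d\theta=1$, we get $\cV=\ep^2\widehat\cV+O(\ep^3)$, with
\begin{equation}\label{Vhat}
v^2\widehat\cV=\int_\sph\Big[\int_R^1(w^2-\|w\|^2v^2)t^{d-1}dt-R^{d-1}(2vw\eta+vv_r\eta^2)\Big]d\theta .
\end{equation}
Furthermore,
\[|(DF)^{-1}|^2-d+2(\det DF-1)=\ep^2\big(2|e(X)|^2+(\dv X)^2\big)+O(\ep^3).\]
Therefore, with $R=e^{-\delta}$,
\begin{equation}\label{Q}
\begin{split}
\mathcal Q_\delta(\hat\bd)={}&c_d\int_{B_R}\big(2|e(X)|^2+(\dv X)^2\big)-2c_d\widehat\cV(\delta)\\
&+\cL_\infty(-2e^{d\tau}\widehat\cV)(\delta).
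\end{split}
\end{equation}

Put $y=1-R$. Up to the common factor $|v_r(1)|$,
\[v=y+\tfrac{d-1}2y^2+O(y^3),\qquad w_n=1-(n-t_n)y+O(y^2).\]
Insert these expansions in \eqref{Vhat}. The terms of order $y$ cancel, and so do the terms of order $y^2$ that contain $\partial_y\eta$. It follows that the $Y$-component of $\widehat\cV$ is smooth up to $y=0$, where its value is $G_na_Y^2$.

To sum over $Y$ we need bounds for the components that do not occur in $\Xi$. Write them as $a_Y\eta_nY$ and $a_Y^2\widehat\cV_n$. By the power series of the Bessel function, $r^{-n}w_n$ is bounded with its derivatives, uniformly in $n$. Also
\[\eta_n=\int_0^1k(y,s)\,w_n(1-sy)\,s\,ds\]
with a smooth kernel $k$ independent of $n$. Hence, for $y\le3/4$ and $i\le3$,
\[|\partial_y^i\eta_n|\le Cn^i(1+ny)^{-i-2},\qquad|\partial_y^i(y\widehat\cV_n)|\le Cn^i(1+ny)^{-i}.\]
Since $y\widehat\cV_n$ vanishes at $y=0$, the second bound gives $|y^i\partial_y^i\widehat\cV_n|\le Cn$ for $i\le2$. To first order $\ell=-2\ep\eta/R$, and $\bh=-\frac12\nabla\ell$. So the first bound shows that such a component contributes at most $Cna_Y^2$ to $\mathcal E(X)$, and at most $C\delta n^2(1+n\delta)^{-4}a_Y^2\le Cna_Y^2$ to $\lim\ep^{-2}\mathcal R_\delta$.

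We may thus let $\delta\to0$ term by term. The last terms of \eqref{contra} and \eqref{Q} tend to zero, and we conclude that
\begin{equation}\label{final}
\mathcal E(X)\ge2\sum_YG_na_Y^2\qquad\text{for every correction }\Xi .
\end{equation}

It remains to choose $\Xi$. Fix a large integer $n_1$, and take $\xi=\sum_{n\le n_1}a_Yb_n\nabla_\sph Y$. For $n\le n_1$, the $Y$-component of $\chi\cdot(R\xi+\eta\omega)$ has the same boundary values as $a_YX_Y$. Their difference lies in $H_0^1(B)$. As $d\ge2$, it can be approximated in $H^1$ by smooth fields of the same separated form, supported in $0<R<1$. Adding these fields to $\chi R\xi$ gives corrections for which the components of $X$ with $n\le n_1$ are as close as we please to $a_YX_Y$. Since $G_n>0$ for $n\ge2$, \eqref{final} implies
\[\sum_{n\le n_1}\big(2G_n-\mathcal E(X_Y)\big)a_Y^2\le C\sum_{n>n_1}na_Y^2,\]
with $C$ independent of $n_1$. As $n_1\to\infty$ the right side tends to zero. By Lemmas \ref{elastic} and \ref{limit}, the left side is nondecreasing and eventually positive. This contradiction proves Theorem \ref{weighted}, and with it Theorem \ref{main}. \hfill\qed

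\section{Remarks on the Range of Validity and a Conjecture}

The range of exponents in Theorem \ref{main} is the largest possible.

\begin{theorem}
Let $0<\rho<1$. There are ellipsoids, and arbitrarily large values of $z/\la_1$, for which $R_\rho(z)<R_\rho^*(z)$.
\end{theorem}
\pf Apply $\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ to the unit ball, and dilate so that $\la_1=j^2$. The eigenvalues form analytic branches in $t$. The spectrum is even in $t$, so the dilation factor is $1+O(t^2)$. Let $\mu$ be an eigenvalue of the ball with an eigenfunction of the form $f(r)x_1$. Since $\int_\sph\theta_1^2(\theta_1^2-\theta_2^2)\,d\theta\ne0$, Hadamard's formula shows that some branch issuing from $\mu$ has nonzero slope $\dot\la_k$. For $z=\mu+h$ with small $h>0$, the function $t\mapsto R_\rho(z)$ is even, and its second derivative at $0$ is
\[\rho(\rho-1)h^{\rho-2}\sum_{\la_k^*=\mu}\dot\la_k^2+O(h^{\rho-1})<0 .\]
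\hfill\qed

We expect, on the other hand, that the restriction to high energies is unnecessary.

\begin{conjecture}
The inequality $R_1(z)\ge R_1^*(z)$ holds for all $z$. Equivalently, Theorem \ref{main} c) holds for all $k$.
\end{conjecture}

Integral transforms would then give the comparison with the ball for all $\rho\ge1$ and all $t>0$, and for the spectral zeta function. We have not proved this conjecture. Theorem \ref{main} reduces it to finitely many values of $k$ in each dimension. The case $k=2$ is the theorem of Ashbaugh and Benguria \cite{AB92}. The case $k=d+1$ is the sum conjecture of Payne, P\'olya and Weinberger \cite{PPW}, which to our knowledge is still open (see \cite{LTZ}). Our method does not reach it, because the reduction to a neighborhood of the ball in Lemma \ref{close} rests on the dominance of the volume term in Weyl's law.

\end{document}
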